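\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\StackMST}{\textsc{StackMST}}
\newcommand{\vcover}{\textsc{VertexCover}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Stackelberg Minimum Spanning Tree Game:\\ A Short Proof of APX-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Stackelberg Minimum Spanning Tree game, or \StackMST, a seller prices the blue
edges of a graph whose red edges have fixed costs, and is paid for the blue edges that end
up in a minimum spanning tree. Cardinal, Demaine, Fiorini, Joret, Langerman, Newman, and
Weimann proved that maximizing this revenue is APX-hard already for red costs $1$ and $2$,
and that the best uniform price is a $\min\{k,1+\ln b,1+\ln W\}$-approximation. Here $k$
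counts the distinct red costs, $b$ counts the blue edges, and $W$ is the largest red cost
divided by the smallest.

We give a simpler proof of the hardness theorem. The earlier argument determines the
structure of a carefully chosen optimal solution. Ours takes an arbitrary solution, roots
its tree, and reads a vertex cover off the parent pointers. The only tool is the cut
property of minimum spanning trees, from which we also derive the approximation guarantee.
\end{abstract}

\section{Introduction}

Imagine that several towns must be connected to a hub, and that a rival firm offers each
town a direct line to the hub at a published rate. You own some lines of your own and may
charge what you like for them, but the cheapest connected network is the one that gets
built. You cannot hope to collect more from a town than the rival asks of it. Worse, if one
town relays traffic for another whose rate is lower, then the lower rate limits what you
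collect from both. You would therefore like to serve the low-rate towns through as few
relays as possible. This is a covering problem, and we show that the description just
given is nearly a complete hardness proof.

The situation is a {\em Stackelberg game}~\cite{S34}: a {\em leader} commits to prices,
and a {\em follower} responds optimally. An instance of \StackMST{} is a graph $G$, with
parallel edges allowed, each edge of which is {\em red} or {\em blue}. The red edges
contain a spanning tree, and each red edge $f$ comes with a {\em cost} $c(f)\ge 0$. The
leader gives each blue edge $f$ a {\em price} $p(f)\ge 0$. We write $w(f)$ for the cost or
price of $f$ and call it the {\em weight} of $f$. The follower then buys a minimum spanning
tree (MST), breaking ties in favor of blue. In other words, the follower runs Kruskal's
algorithm and scans blue edges before red edges of equal weight. The leader wants to
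maximize the {\em revenue}, which is the total price of the blue edges bought. Its maximum
value is denoted by $\OPT$.

\paragraph{Related work.}

The game was introduced by Cardinal, Demaine, Fiorini, Joret, Langerman, Newman, and
Weimann~\cite{CDFJLNW11}, and the three theorems below are theirs. Their hardness proof is
a reduction from set cover. To recover a cover, they first show that optimal prices can be
taken among the red costs. They then choose an optimal solution with as few red edges as
possible, and use an exchange lemma for optimal solutions to prove that its tree is entirely
blue. The cover is obtained from the structure of that tree. Cardinal, Demaine, Fiorini,
Joret, Newman, and Weimann~\cite{CDFJNW13} follow the same route to prove NP-hardness on
planar graphs. Bil\`o, Gual\`a, Leucci, and Proietti~\cite{BGLP15} prove APX-hardness when
the red edges form a star, by a further reduction from the instances of~\cite{CDFJLNW11}.

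The analysis of uniform prices was extended to general Stackelberg pricing games by Briest,
Hoefer, and Krysta~\cite{BHK08}; see also Balcan, Blum, and Mansour~\cite{BBM08}. When the
follower buys a shortest path, a logarithmic approximation is due to Roch, Savard, and
Marcotte~\cite{RSM05}, and APX-hardness to Joret~\cite{J11}.

Our instances are not new in their ingredients. The blue graph is the one
that~\cite{CDFJLNW11} builds from a vertex cover instance, and the use of a red star comes
from~\cite{BGLP15}. The accounting is akin to that in Bern and Plassmann's reduction from
vertex cover to the Steiner tree problem with lengths $1$ and $2$~\cite{BP89}.

\paragraph{Our results.}

We give the following proofs, neither of which uses any earlier result on \StackMST.
\begin{enumerate}
\item A short proof that \StackMST{} is APX-hard with red costs $1$ and $2$
  (Section~\ref{sec-hard}). This is our main contribution. The point is that red edges need
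  not be removed from the follower's tree. Where one gets in the way, the leader has lost a
  unit of revenue, and this unit pays for one more vertex in the cover. As a result we need
  no normalization of prices, no extremal solution, and no exchange lemma for optimal
  solutions. The argument applies to every price function, so it also provides the
  conversion of approximate solutions that APX-hardness requires.
\item A compact proof of the $\min\{k,1+\ln b,1+\ln W\}$ guarantee of the Best-out-of-$k$
  algorithm (Section~\ref{sec-best}). This one streamlines the proof in~\cite{CDFJLNW11}
  and keeps its main inequality.
\end{enumerate}
We do not revisit the linear programming relaxation studied in~\cite{CDFJLNW11}.

\section{Basic Results}
\label{sec-basic}

The only lemma we need is the textbook cut property.

\begin{lemma}
\label{lem-cut}
Let $f$ be an edge of an MST $T$. If an edge $g$ joins the two components of $T-f$, then
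$w(f)\le w(g)$.
\end{lemma}
\begin{proof}
Otherwise $T-f+g$ would be a lighter spanning tree.
\end{proof}

Our source of hardness is the same as in~\cite{CDFJLNW11}. The problem \vcover{} asks for
a smallest set of vertices meeting every edge of a graph. It is NP-hard~\cite{K72}, and it
is APX-hard on graphs of maximum degree at most~$3$~\cite{AK00}.

\section{Complexity and Inapproximability}
\label{sec-hard}

We describe the reduction in the proof of NP-hardness, and then check that it preserves
approximation.

\begin{theorem}
\label{thm-np}
The restriction of \StackMST{} to red costs in $\{1,2\}$ is NP-hard.
\end{theorem}
\begin{proof}
Let $H$ be a \vcover{} instance with $n$ vertices and $m$ edges. We build a graph $G$,
whose vertices we call {\em nodes}, on the set $\{r\}\cup V(H)\cup E(H)$:
\begin{itemize}
\item each $v\in V(H)$ is joined to $r$ by a red edge of cost $2$ and by a blue edge;
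\item each $e\in E(H)$ is joined to $r$ by a red edge of cost $1$, and to its two
  endpoints by blue edges.
\end{itemize}
See Fig.~\ref{fig}. The red edges form a spanning star of total cost $2n+m$, and $c(rx)$
denotes the cost of the red edge at the node $x\ne r$. We show that $H$ has a vertex cover
of size at most $t$ exactly when some price function earns at least $2n+m-t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[nd] (r) at (0,0) {$r$};
\node[nd] (v1) at (-3,-1.4) {$v_1$};
\node[nd] (v2) at (0,-1.4) {$v_2$};
\node[nd] (v3) at (3,-1.4) {$v_3$};
\node[nd] (e1) at (-1.8,-2.8) {$e_1$};
\node[nd] (e2) at (1.8,-2.8) {$e_2$};
\draw[red,dashed] (r) -- (e1);
\draw[red,dashed] (r) -- (e2);
\draw[blue] (v1) -- (e1);
\draw[blue] (v3) -- (e2);
\draw[blue,ultra thick] (r) -- node[above,black] {$2$} (v1);
\draw[blue,ultra thick] (r) -- node[above,black] {$2$} (v3);
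\draw[blue,ultra thick] (r) -- node[right,black,pos=0.7] {$1$} (v2);
\draw[blue,ultra thick] (v2) -- node[below,black] {$1$} (e1);
\draw[blue,ultra thick] (v2) -- node[below,black] {$1$} (e2);
\end{tikzpicture}
\caption{\label{fig}The graph $G$ when $H$ is the path $v_1v_2v_3$. Dashed lines are red
edges of cost $1$; those of cost $2$ are not drawn. The thick tree corresponds to the cover
$\{v_2\}$ and earns $2\cdot 3+2-1=7$.}
\end{figure}

\medskip
\noindent ($\Rightarrow$) Given a vertex cover $C$, put price $1$ on the blue edges that
meet $C$ and price $2$ on the other blue edges. The edges of price $1$ form a connected
graph on $\{r\}\cup C\cup E(H)$. Kruskal's algorithm buys $|C|+m$ of them, and then rejects
all red edges of cost $1$. Each remaining node has a blue edge of price $2$ to $r$, so the
tree is completed with $n-|C|$ blue edges of price $2$. The revenue is $2n+m-|C|$.

\medskip
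\noindent ($\Leftarrow$) Take any price function and root the follower's tree at $r$. Let
each node $x\neq r$ {\em pay} the price of the edge to its parent if that edge is blue, and
nothing if it is red. Deleting that edge separates $x$ and its children from $r$, so by
Lemma~\ref{lem-cut},
\begin{equation}
\label{eq-pay}
x \text{ pays at most } c(ry) \text{ whenever $y$ is $x$ or a child of $x$.}
\end{equation}
Define the {\em loss} at $x$ as $c(rx)$ minus the payment of $x$. Losses are nonnegative
by~\eqref{eq-pay}, and the revenue is $2n+m$ minus the total loss.

Now let every $e\in E(H)$ select one of its endpoints, according to its parent in the tree.
\begin{itemize}
\item If the parent of $e$ is an endpoint $v$, then $e$ selects $v$. By~\eqref{eq-pay},
  $v$ pays at most $c(re)=1$, so the loss at $v$ is at least $1$.
\item If the parent of $e$ is $r$, then $e$ selects either endpoint. The edge $re$ is red,
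  so $e$ pays nothing and the loss at $e$ is $1$.
\end{itemize}
The selected vertices form a vertex cover $C$. Each of them accounts for a unit of loss,
either at itself or at a node $e$ that selected it, and no $e$ selects two vertices. Hence
the revenue is at most $2n+m-|C|$.
\end{proof}

Both directions of this proof are polynomial-time constructions, which gives the main
theorem.

\begin{theorem}
\label{thm-apx}
The restriction of \StackMST{} to red costs in $\{1,2\}$ is APX-hard.
\end{theorem}
\begin{proof}
Let $H$ have maximum degree at most $3$, discard its isolated vertices, and let $\tau$ be
the size of a minimum vertex cover. Such a cover meets every edge, and every vertex is in
it or adjacent to it. Thus $m\le 3\tau$ and $n\le 4\tau$, and the proof of
Theorem~\ref{thm-np} gives
\[
\OPT=2n+m-\tau\le 10\,\tau .
\]
From any price function earning at least $(1-\varepsilon)\OPT$, that proof extracts a
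vertex cover $C$ with
\[
|C|\le 2n+m-(1-\varepsilon)\OPT=\tau+\varepsilon\,\OPT\le(1+10\varepsilon)\,\tau .
\]
This is an approximation-preserving reduction from \vcover{} on graphs of maximum degree at
most $3$, which is APX-hard.
\end{proof}

If one first reduces to the case $n\le m$, as is done in~\cite{CDFJLNW11}, then
$\OPT\le 8\tau$ and the same line gives the factor $1+8\varepsilon$ obtained there.

Parallel edges play no essential role. To avoid them, move the center of the red star from
$r$ to a new node $s$, and add a red edge $rs$ of cost $1$. In ($\Rightarrow$), the follower
buys one red edge to attach $s$, and the revenue is unchanged. In ($\Leftarrow$), the tree
is still rooted at $r$, and $s$ pays nothing. For $y\neq s$, inequality~\eqref{eq-pay} holds
with $c(sy)$ in place of $c(ry)$, because some edge of the red path $r,s,y$ crosses the cut.
The second case of the selection becomes that in which the parent of $e$ is $s$. So the
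proof also yields APX-hardness for simple graphs whose red edges form a star, a result
of~\cite{BGLP15}.

\section{The Best-Out-Of-$k$ Algorithm}
\label{sec-best}

Let $c_1<\dots<c_k$ be the positive values taken by the red costs, and put $c_0=0$ and
$W=c_k/c_1$. Let $b$ be the number of blue edges. We assume $k,b\ge 1$, since otherwise
$\OPT=0$. The Best-out-of-$k$ algorithm of~\cite{CDFJLNW11} tries each $c_i$ as a common
price for all blue edges and keeps the most profitable choice.

Inequality~\eqref{eq-level} below is the main step in~\cite{CDFJLNW11}, where it is proved
with matroid ranks. The harmonic sum at the end is the usual one in the analysis of uniform
prices; see for instance~\cite{GHKKKM05,BHK08}.

\begin{theorem}
\label{thm-best}
The revenue $q$ of Best-out-of-$k$ satisfies $\OPT\le\min\{k,1+\ln b,1+\ln W\}\cdot q$.
\end{theorem}
\begin{proof}
Take any price function, with MST $T$ and revenue $\rho$. Let $p_1\ge p_2\ge\cdots$ be the
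positive prices of the blue edges of $T$. Every cut contains a red edge, so $p_j\le c_k$ by
Lemma~\ref{lem-cut}. For $1\le i\le k$, let $F_i$ consist of the blue edges of $T$ priced
above $c_{i-1}$. We claim that
\begin{equation}
\label{eq-level}
c_i\,|F_i|\le q .
\end{equation}
Contract the red edges of cost at most $c_{i-1}$. By Lemma~\ref{lem-cut}, none of them
joins the two components of $T-f$ for any $f\in F_i$. So after the contraction $f$ is still
the only edge of $F_i$ in some cut, and $F_i$ is still a forest. When all blue edges have
price $c_i$, Kruskal's algorithm scans these red edges first, and then buys a maximal blue
forest of the contracted graph. All maximal blue forests have the same size, so at least
$|F_i|$ blue edges are bought. This proves~\eqref{eq-level}.

An edge whose price lies in $(c_{i-1},c_i]$ belongs to $F_1,\dots,F_i$, and its price is at
most $(c_1-c_0)+\dots+(c_i-c_{i-1})$. Summing over the edges, we get
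\[
\rho\le\sum_{i=1}^k (c_i-c_{i-1})\,|F_i|\le q\sum_{i=1}^k\frac{c_i-c_{i-1}}{c_i}
\le q\cdot\min\{k,1+\ln W\},
\]
because every term of the last sum is at most $1$, and for $i\ge 2$ the $i$th term is at
most $\ln(c_i/c_{i-1})$.

Finally, if $p_j\in(c_{i-1},c_i]$ then $|F_i|\ge j$, so~\eqref{eq-level} gives
$p_j\le q/j$. Therefore
\[
\rho\le q\Bigl(1+\frac12+\dots+\frac1b\Bigr)\le q\,(1+\ln b). \qedhere
\]
\end{proof}

\end{document}
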